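\documentclass{article}

\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}

\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\M}{{\cal M}}
\newcommand{\C}{{\cal C}}
\newcommand{\PP}{{\cal P}}
\newcommand{\st}[1]{\par\vspace{.15cm}{\bf \underline{#1}}}
\newcommand{\sect}[1]{\par\vspace{.5cm}{\noindent \bf #1}\par\vspace{.15cm}}
\newcommand{\gap}{\par\vspace{.15cm}}

\begin{document}
\begin{center}
\large
ON PRODUCTS OF MULTIPLICATION OPERATORS\\ AND FOURIER MULTIPLIERS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A basic question about the unitary group of $L^2(\R^d)$ is how much of it can be reached from two
abelian subgroups, the multiplications and the Fourier multipliers. In the finite-dimensional model
everything can be reached, but the number of factors must grow with the dimension. We show that on $\R^d$
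a fixed number of factors gives every unitary operator exactly. The same is true on an infinite second
countable locally compact abelian group if and only if the group is neither compact nor discrete.
In particular, the unitary group of a separable Hilbert space of infinite dimension is a product of finitely
many abelian subgroups.
\end{abstract}

\sect{0. Introduction}

Let $A$ be a second countable locally compact abelian group and let $U(L^2(A))$ be the group of all unitary
operators on $L^2(A)$. Denote by $\M$ its subgroup consisting of multiplications by measurable functions of
modulus one. Denote by $\C$ the subgroup of unitary {\it Fourier multipliers}, that is, of operators
which become such multiplications after the Fourier transform. We write $(\M\C)^N$ for the set of products
$M_1C_1\cdots M_NC_N$ with $M_i\in\M$, $C_i\in\C$. For $A=\R^2$ these products describe ideal
optical systems made of phase masks and lenses.

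Which operators have this form? For $A=\Z/n\Z$ the answer is known. Factorizations into diagonal and circulant
matrices were obtained in [14], and with $2n-1$ factors in [9]. Unitary factorizations were studied in [13],
and in [12] every unitary $n\times n$ matrix is written using $O(n)$ phase masks and Fourier transforms.
Counting dimensions gives $N\ge n/2$, so these results yield no finite factorization in the limit.
We know of no earlier answer for $A=\R^d$, even to the question whether $\M$ and $\C$ generate the
unitary group. Our main result is

\st{Theorem 1.} There is an absolute constant $N$ such that for every $d\ge 1$
$$U(L^2(\R^d))=(\M\C)^N .$$

No closure is taken here. The statement fails if the line is replaced by the circle or by $\Z$: there some
unitary operators cannot even be approximated in norm by linear combinations of products. The example is given
at the end of the paper, and it turns out to be the only obstruction.

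\st{Theorem 2.} For an infinite second countable locally compact abelian group $A$ the following
are equivalent:\\
(a) $A$ is neither compact nor discrete;\\
(b) $U(L^2(A))=(\M\C)^N$ for some $N$;\\
(c) $\M$ and $\C$ generate $U(L^2(A))$ as an abstract group;\\
(d) the $C^*$-algebra generated by $\M$ and $\C$ contains all bounded operators on $L^2(A)$.

\gap
Ab\'ert [1] proved that an infinite symmetric group is a product of finitely many abelian subgroups;
see [2], [10] for related results, and [15], [6] for later work on the number of factors.
Theorem 1 gives the analogue for Hilbert space.

\st{Corollary 1.} The unitary group of a separable Hilbert space of infinite dimension is a product of finitely
many abelian subgroups. They can be taken alternately from a pair of conjugate subgroups.

\gap
Every bounded operator is a linear combination of four unitary ones, so we also have

\st{Corollary 2.} If $A$ is neither compact nor discrete, then every bounded operator on $L^2(A)$ is a linear
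combination of four elements of $(\M\C)^N$, with $N$ as in (b).

\gap
The multipliers can be replaced by the free Schr\"odinger evolution during a fixed time.

\st{Corollary 3.} Let $\tau>0$ and let $N$ be as in Theorem 1. Every unitary operator on $L^2(\R^d)$ is equal to
$e^{iV_0}e^{i\tau\Delta}e^{iV_1}\cdots e^{i\tau\Delta}e^{iV_{4N}}$ for some bounded measurable real
functions $V_0,\dots,V_{4N}$.

\gap
In Section 2 we find an orthonormal basis all of whose permutations are short products. This allows us to run
infinitely many constructions side by side with no increase in length. In Section 3 we show that every operator
of small norm is a submatrix of a short product, and in Section 4 we pass from submatrices to the operators themselves.

Several tools are borrowed. Lemma 1.3 is a version of the theorems on slides in [1], [2], [10]. The Gaussian
argument in Lemma 3.2 is the one used by Krivine [11] for Grothendieck's inequality. Linear combinations of
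unitary operators [5] and oblivious amplitude amplification [3] come from quantum computation, and so does the
general idea of saving steps by using a large auxiliary space. We make no attempt to find the least $N$, and we
have no control over the oscillation of the functions involved.

\sect{1. Preliminary information}

Put $e(t)=e^{2\pi it}$ and identify $\T=\R/\Z$ with $[0,1)$. Compact groups carry their Haar probability measures.
The standard basis of $\ell^2(X)$ is denoted by $\delta_x$, $x\in X$, and a permutation of $X$ is
identified with the operator permuting this basis. If $\Lambda$ is a countable abelian group, then a
{\it convolution} on $\ell^2(\Lambda)$ will always mean a {\it unitary} operator commuting with translations. Under the
identification $\ell^2(\Lambda)=L^2(\widehat\Lambda)$, which sends $\delta_\lambda$ to the character $\lambda$,
convolutions are the multiplications by functions of modulus one.

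\st{Lemma 1.1.} ([7; 24.30]) Every locally compact abelian group is isomorphic to $\R^d\times B$, where $d\ge0$
and $B$ has a compact open subgroup.

\st{Lemma 1.2.} (Mehler's formula, see [4]) Let $g,g'$ be jointly Gaussian real random variables with mean $0$,
variance $1$ and $\E gg'=\rho$. Let $s:\R\to{\mathbb C}$ be bounded and measurable, with coefficients $c_k$
in the orthonormal basis of Hermite polynomials. Then
$$\E\, s(g)\overline{s(g')}=\sum_{k\ge0}|c_k|^2\rho^k ,\qquad c_0=\E\, s(g),\quad c_1=\E\, g\,s(g).$$

\st{Remark 1.} All matrix norms below are operator norms, unless stated otherwise. The entrywise product
$Y\circ Y'$ is a submatrix of $Y\otimes Y'$, hence $\|Y\circ Y'\|\le\|Y\|\,\|Y'\|$.

\gap
Let $\Lambda_1,\Lambda_2$ be abelian groups. The sets $\Lambda_1\times\{y\}$ are the {\it rows} of
$\Lambda_1\times\Lambda_2$, and the sets $\{x\}\times\Lambda_2$ are its {\it columns}. A {\it slide} is a map
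$(x,y)\mapsto(x+f(y),y)$ (horizontal) or $(x,y)\mapsto(x,y+f(x))$ (vertical), where $f$ is any function.

\st{Lemma 1.3.} (cf. [1], [2], [10]) If $\Lambda_1,\Lambda_2$ are countably infinite, then every permutation of
$\Lambda_1\times\Lambda_2$ is a product of at most $880$ slides.

\gap
{\it Proof.} Call a set {\it thin} if it meets every row in a finite set, or meets every column in a finite set.
In the first case, by shifting the rows one after another, we find a horizontal slide that puts its points in
distinct columns. A vertical slide then moves them into $L=\Lambda_1\times\{0\}$. In the second case a vertical slide
puts the points in distinct rows, and we are in the first case. Next, let $\sigma$ be an injection from a subset
of $\Lambda_1$ into $\Lambda_1$, and fix a bijection $j:\Lambda_1\to\Lambda_2$. Three slides perform
$$(x,0)\mapsto(x,j(x))\mapsto(\sigma(x),j(x))\mapsto(\sigma(x),0)$$
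for all $x$ in the domain of $\sigma$. So every bijection between thin sets is the restriction of a product of $9$ slides.

Choose non-zero $a\in\Lambda_1$, $b\in\Lambda_2$ and an infinite $S\subset\Lambda_1$ disjoint from $S+a$. Let $h$
shift the row $L$ by $a$, and let $v$ shift the columns over $S$ by $b$. On the support of $v$ the map $h$ agrees with the
involution $t$ which exchanges $(x,0)$ and $(x+a,0)$ for all $x\in S$. Hence $hvh^{-1}v^{-1}=t\cdot vtv^{-1}$, and this is
a product of $3$-cycles on the disjoint sets $\{(x,0),(x+a,0),(x,b)\}$, $x\in S$. Its support is thin. Conjugating,
we obtain every product of infinitely many disjoint $3$-cycles with thin support from $22$ slides.

Since $(1\,2)(3\,4)=(1\,2\,3)(2\,3\,4)$, an involution with infinite thin support needs at most $44$ slides. An involution
with finite support is a product of two such involutions. So $88$ slides suffice for any involution with thin support.

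Enumerate $\Lambda_1=\{x_i\}$ and $\Lambda_2=\{y_j\}$. Let $X_1,D,X_2$ consist of the points $(x_i,y_j)$ with $i<j$,
$i=j$, $i>j$ respectively. Both $X_1\cup D$ and $X_2\cup D$ are thin. Any involution is a product of three: one
supported in $X_1\cup D$, one supported in $X_2\cup D$, and one made of transpositions $(p_l\,q_l)$ with $p_l\in X_1$, $q_l\in X_2$.
Choose distinct $r_l\in D$ and write $(p_l\,q_l)=(p_l\,r_l)(r_l\,q_l)(p_l\,r_l)$. Thus an involution is a product
of at most five involutions with thin support. Every permutation is a product of at most two involutions. $\square$

\st{Lemma 1.4.} (see [3]) Let $W$ be a unitary operator on a Hilbert space $H$, let $P$ be an orthogonal projection,
and put $R=2P-1$, $\varphi=\pi/(4j+2)$, where $j\ge1$. Suppose that $PW\xi=\sin\varphi\cdot U\xi$ for $\xi\in PH$,
where $U$ is a unitary operator on $PH$. Then $(-WRW^*R)^jW$ coincides with $U$ on $PH$.

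\gap
{\it Proof.} For a unit vector $\xi\in PH$ we have
$$W\xi=\sin\varphi\cdot U\xi+\cos\varphi\cdot\eta,\qquad W^*U\xi=\sin\varphi\cdot\xi+\cos\varphi\cdot\eta'$$
with unit vectors $\eta,\eta'$ orthogonal to $PH$. Put $v_\alpha=\sin\alpha\cdot U\xi+\cos\alpha\cdot\eta$.
The operator $W^*$ maps the plane of the vectors $v_\alpha$ onto the plane spanned by $\xi,\eta'$, where $R$ is
the reflection fixing $\xi$. So $WRW^*$ acts on the first plane as the reflection fixing $W\xi=v_\varphi$. Also
$-Rv_\alpha=v_{-\alpha}$. Hence $-WRW^*R$ sends $v_\alpha$ to $v_{\alpha+2\varphi}$, and $v_{(2j+1)\varphi}=U\xi$. $\square$

\sect{2. Row and column convolutions}

In this section $A$ is neither compact nor discrete. Write $A=\R^d\times B$ as in Lemma 1.1, let $K$ be a compact
open subgroup of $B$, and set
$$\Lambda_1=\Z^d\times\widehat K,\qquad \Lambda_2=\Z^d\times B/K .$$
Both groups are countable. The first is infinite because $A$ is not discrete, and the second because $A$ is not compact.

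\gap
{\bf Definition :} a {\it row convolution} on $\ell^2(\Lambda_1\times\Lambda_2)$ is a direct sum of convolutions, one
on each row, chosen independently of each other. They form a group ${\cal R}$. The group ${\cal S}$ of
{\it column convolutions} is defined in the same way.

\gap
Horizontal slides belong to ${\cal R}$ and vertical slides to ${\cal S}$. Identify $\ell^2(\Z\times\Z)$ with
$L^2(\T^2)$ by $\delta_{m,n}=e(mu-n\theta)$, and let $\Phi_0$ be the multiplication by $e(u\theta)$, where $0\le u,\theta<1$.

\st{Lemma 2.1.} One can identify $L^2(A)$ with $\ell^2(\Lambda_1\times\Lambda_2)$ so that
$$\M={\cal R},\qquad \C=\Phi\,{\cal S}\,\Phi^{-1},\qquad \Phi=\Phi_0^{\otimes d}\otimes\Phi_1,$$
where $\Phi_1$ is a diagonal unitary operator on $\ell^2(\widehat K\times B/K)$.

\gap
{\it Proof.} Each of $\M,\C,{\cal R},{\cal S}$ is the unitary group of an abelian von Neumann algebra, and for a direct
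product of groups these algebras are tensor products. So it is enough to treat $\R$ and $B$.

For $\R$ use the Zak transform $Z\xi(u,\theta)=\sum_n\xi(u+n)e(-n\theta)$, a unitary map of $L^2(\R)$ onto $L^2(\T^2)$.
An element of $\M$ multiplies the coefficient of $e(-n\theta)$ by an arbitrary function $f_n(u)$ of modulus one,
so $\M={\cal R}$. With $\hat\xi(p)=\int\xi(x)e(-xp)\,dx$ we have
$$\hat\xi(\theta+m)=\int_0^1 Z\xi(u,\theta)\,e(-u\theta)\,e(-mu)\,du .$$
That is, $\Phi_0^{-1}Z\xi=\sum_m\hat\xi(\theta+m)e(mu)$. Therefore $\Phi_0^{-1}\C\Phi_0={\cal S}$.

For $B$ choose a representative $a_n$ of each coset $n\in B/K$ and an extension $\chi_m\in\widehat B$ of each
$m\in\widehat K$. Let $\delta_{m,n}$ be the function which equals $m(k)$ at $a_n+k$, $k\in K$, and vanishes outside
this coset. Clearly $\M={\cal R}$. Put $\delta'_{m,n}=\chi_m(a_n)\delta_{m,n}$; this is the restriction of $\chi_m$ to the
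coset $n$. The group $\C$ consists of the unitary operators commuting with all translations, and the translation by
$a\in B$ sends $\delta'_{m,n}$ to $\overline{\chi_m(a)}\,\delta'_{m,n+a}$. Commuting with these for $a\in K$ means preserving
every column. Commuting with all of them then means being a convolution on each column in the basis $\delta'$.
So we may take $\Phi_1\delta_{m,n}=\delta'_{m,n}$. $\square$

\gap
Our next task is to remove $\Phi$.

\st{Lemma 2.2.} For $A=\R$ the operator $\Phi_0$ belongs to the group $\langle\M,\C\rangle$.

\gap
{\it Proof.} Let ${\cal E}$ be the real vector space of all measurable $\psi:\T^2\to\R$ such that the multiplication by
$e(\lambda\psi)$ lies in $\langle\M,\C\rangle$ for every $\lambda\in\R$. We have to show that $u\theta\in{\cal E}$.

The group ${\cal R}$ contains the multiplications by functions of $u$ of modulus one, and the operators of composition with measurable
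slides $(u,\theta)\mapsto(u,\theta+h(u))$. The same holds for ${\cal S}$ with the variables exchanged. Since $\Phi_0$
commutes with all multiplications, it follows that ${\cal E}$ contains all functions of $u$ alone and all functions of $\theta$ alone, and
is invariant under composition with measurable slides of $\T^2$ of both kinds. In particular it is invariant under translations.

Let $J=(-\frac1{20},\frac1{20})\subset\T$ and $Q=J\times J$, and let $(s,t)$ be the real coordinates of $(u,\theta)$
near the origin. For $\psi$ in the span $V$ of $1,s,t,st$ denote by $\psi_Q$ the function equal to $\psi$ on $Q$ and to $0$ elsewhere.
Up to a null set, $[0,1)^2$ is the union of $100$ translates of $Q$, and on each of them $u\theta$ is a translate of an
element of $V$. So it suffices to prove that $\psi_Q\in{\cal E}$ for all $\psi\in V$.

First we find $g\in{\cal E}$ which equals $\psi$ on $Q$ and vanishes outside $J\times\T$. For $\psi=1$ and $\psi=s$ take
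a function of $u$. For the other two, let $f:\T\to\R$ be equal to $t^2/2$ for $|t|<\frac1{10}$, and let $h$ be a real
function supported in $J$ with $|h|\le\frac1{20}$. Then
$$\tfrac12\bigl(f(\theta+h(u))-f(\theta-h(u))\bigr)\in{\cal E}$$
vanishes outside $J\times\T$ and equals $h(s)t$ on $Q$. Taking $h=\frac1{20}$ and $h=s$ on $J$ we get $t$ and $st$.

Subtract from $g$ its composition with the slide which shifts the strip $\T\times J$ by $-\alpha$ and fixes everything
else. This gives
$$\psi_Q(u,\theta)-\psi_Q(u-\alpha,\theta)\in{\cal E}\qquad\mbox{for all }\alpha\in\T. \leqno (1)$$
For $\psi=1$ the sum of (1) over $\alpha=0,\frac1{10},\dots,\frac9{10}$ is $10\cdot 1_Q-1_{\T\times J}$. Hence $1_Q\in{\cal E}$.

Now take $\alpha=\frac12$ in (1) and compose with the slide which shifts the strip $(J+\frac12)\times\T$ by $\frac12$.
We obtain $\psi_Q-\psi'\in{\cal E}$, where $\psi'$ is supported in $Q'=Q+(\frac12,\frac12)$. Let $r(t)=t$ for $|t|<\frac14$
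and $r=0$ on the rest of $\T$. Let $\rho$ be the result of applying the three slides
$$(u,\theta)\mapsto(u-r(\theta),\theta),\quad (u,\theta)\mapsto(u,\theta+r(u)),\quad (u,\theta)\mapsto(u-r(\theta),\theta).$$
This bijection fixes $Q'$ pointwise and maps $Q$ onto itself by $(s,t)\mapsto(-t,s)$. Subtracting from $\psi_Q-\psi'$ its
composition with $\rho$, we get $(\psi-\psi\circ\rho)_Q\in{\cal E}$. For $\psi=s,\,t,\,st$ the function $\psi-\psi\circ\rho$ is
$s+t$, $t-s$, $2st$. Together with $1$ these span $V$. $\square$

\st{Proposition 1.} There is $N_1$ such that $(\M\C)^{N_1}$ contains ${\cal R}$, ${\cal S}$ and all permutations of
$\Lambda_1\times\Lambda_2$. For $A=\R^d$ the number $N_1$ does not depend on $d$.

\gap
{\it Proof.} Put $G=\langle\M,\C\rangle$. A tensor product of multiplications is a multiplication, and likewise for
multipliers. So the factorization of $\Phi_0$ from Lemma 2.2 gives a factorization of $\Phi_0^{\otimes d}\otimes1$ of
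the same length. By Lemma 2.1, $G$ therefore contains $\Psi{\cal S}\Psi^{-1}$, where $\Psi=1\otimes\Phi_1$ is diagonal.

We claim that $G$ contains all diagonal unitary operators. For a vertical slide $v$, conjugation by $\Psi v\Psi^{-1}$ acts on
diagonal operators in the same way as conjugation by $v$. Hence, by Lemma 1.3, the set of diagonal operators in $G$ is invariant
under all permutations. It contains those which are constant on rows. Thus it contains every diagonal unitary operator in which
each entry is repeated infinitely often.

Suppose that a diagonal operator has entries $\lambda_y$ on a set $Y$ with
infinite complement, and $1$ elsewhere. Choose disjoint infinite sets $Z_y$ outside $Y$, leaving infinitely many points unused.
Our operator is the product of the one with entries $\lambda_y$ on $Z_y\cup\{y\}$ and the one with entries
$\lambda_y^{-1}$ on $Z_y$, all other entries being $1$. So it lies in $G$. Any diagonal unitary operator is a product of two
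such operators, and the claim follows.

Thus the fixed operator $\Phi$ belongs to $G$, and ${\cal S}=\Phi^{-1}\C\Phi$ lies in some $(\M\C)^{N_0}$. For $A=\R^d$ we have
$\Psi=1$, so $N_0$ does not depend on $d$. It remains to apply Lemma 1.3. $\square$

\sect{3. Submatrices of short products}

From now on $\Lambda$ is a fixed countably infinite abelian group, and $X$ stands for a countably infinite set.

\gap
{\bf Definition :} an operator on $\ell^2(X)$ is {\it elementary} if some bijection $X\to\Lambda\times\N$ turns it into a
direct sum of convolutions on the sets $\Lambda\times\{n\}$. Denote by $\PP_k=\PP_k(X)$ the set of products $E_1\cdots E_k\sigma$,
where the $E_i$ are elementary and $\sigma$ is a permutation.

\gap
By Proposition 1, to prove Theorem 1 and the implication (a)$\Rightarrow$(b) it will be enough to establish

\st{Theorem $2'$.} There is $k$ such that $U(\ell^2(X))=\PP_k(X)$. The same $k$ serves for all $\Lambda$ containing an
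element of infinite order.

\st{Remark 2.} Scalars of modulus one are elementary, and so are inverses of elementary operators and their conjugates by
permutations. Hence $\PP_k\PP_l\subseteq\PP_{k+l}$ and $\PP_k^{-1}=\PP_k$. A finite or countable direct sum of operators from
$\PP_k$ is again in $\PP_k$, because the sum can be taken factor by factor.

\gap
{\bf Definition :} a finite or countable matrix is a {\it $k$-corner} if it is a submatrix of some $W\in\PP_k(X)$, that is, if its entries
are $\langle W\delta_{\beta(j)},\delta_{\alpha(i)}\rangle$ for some injections $\alpha,\beta$ into $X$.

\st{Remark 3.} For $k\ge1$ the class of $k$-corners is closed under passing to submatrices, countable direct sums, adding zero rows and columns,
and multiplying by scalars of modulus one. For a corner indexed by $\N\times\N$ we may assume that $X=\N\sqcup\N'$, with
$\N'$ a second copy of $\N$, and that $\alpha=\beta$ is the inclusion. Indeed, add an identity summand to $W$ and multiply by
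permutations on both sides.

\gap
Let $\Lambda'\le\Lambda$ be finite or infinite cyclic, and let $\Omega$ be its dual group. If $\Lambda'$ is finite, put $\Gamma=\Omega$ and $I=\{0\}$.
Otherwise $\Omega=\T$; let $\Gamma$ be its subgroup of some finite order $M$, and let $I=[0,1/M)$. In both cases the {\it cells} $I+\gamma$,
$\gamma\in\Gamma$, form a partition of $\Omega$. A permutation $\pi$ of $\Gamma$ defines a map $T_\pi:\Omega\to\Omega$ which translates each cell
$I+\gamma$ onto $I+\pi(\gamma)$.

\st{Lemma 3.1.} For any distinct $\chi_1,\dots,\chi_n\in\Lambda'$, the matrix with entries
$$\int_\Omega\chi_j(u)\,\overline{\chi_i(T_\pi u)}\,du$$
is a $5$-corner.

\gap
{\it Proof.} We work in $\ell^2(\Lambda'\times\Lambda')=L^2(\Omega\times\Omega)$, with variables $(u,\theta)$. A row or column convolution on this
space is the restriction of an elementary operator on $\ell^2(\Lambda\times\Lambda)$: use the same kernels on the lines indexed by
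$\Lambda'$, and the identity on the other lines. As in Lemma 2.2, a slide which changes $\theta$ induces a row convolution, and a slide which
changes $u$ induces a column convolution.

There is a function $c$ of modulus one on $\Gamma$ such that $\sum_\gamma c(\gamma+\gamma')\overline{c(\gamma)}=0$ for all $\gamma'\ne0$.
On $\Z/m\Z$ take $e(x^2/m)$ for odd $m$ and $e(x^2/2m)$ for even $m$; in general take a product of these. Let $t_\gamma$ be the translation
by $\gamma$ in the variable $\theta$. Then
$$L=|\Gamma|^{-1/2}\sum_{\gamma\in\Gamma}c(\gamma)\,t_\gamma$$
is unitary. It is a scalar on each row, hence a row convolution. Let $\phi$ be the function equal to $c(\gamma)$ on $I+\gamma$. The multiplication $D$
by $\phi(\theta)$ is a column convolution. Put $w=|\Gamma|^{1/2}1_I$. Then $L(\xi\otimes w)=\xi\otimes\phi$, so
$$L^{-1}D(\xi\otimes1)=\xi\otimes w\qquad\mbox{for all }\xi\in L^2(\Omega).$$
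There are three slides which act on the points with $u\in I+\gamma$, $\theta\in I$ as follows:
$$(u,\theta)\mapsto(u,\theta+\gamma)\mapsto(T_\pi u,\theta+\gamma)\mapsto(T_\pi u,\theta).$$
Indeed, at each step $\gamma$ is determined by the coordinate which does not move. Let $S_1,S_2,S_3$ be the operators
transporting functions by these slides. Then $S_3S_2S_1(\xi\otimes w)=(\xi\circ T_\pi^{-1})\otimes w$. Consequently
$$W=D^{-1}\cdot(LS_3)\cdot S_2\cdot(S_1L^{-1})\cdot D$$
sends $\xi\otimes1$ to $(\xi\circ T_\pi^{-1})\otimes1$. It is a product of five row or column convolutions, and our matrix has
entries $\langle W(\chi_j\otimes1),\chi_i\otimes1\rangle$. $\square$

\st{Lemma 3.2.} There is $\kappa>0$ such that every finite real matrix of norm at most $\kappa$ is a limit of $5$-corners.
The same $\kappa$ serves for all $\Lambda$ containing an element of infinite order.

\gap
{\it Proof.} By Remark 3 we may assume that the matrix is square, of size $n$. If $\Lambda$ has finite exponent, then it contains an infinite
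elementary abelian $p$-group for some prime $p$; let $\nu$ be the uniform measure on the $p$-th roots of unity. Otherwise let $\nu$ be the
uniform measure on the unit circle.

\gap
{\bf a)} There is a sequence of choices of $\Lambda'$, $\Gamma$ and distinct $\chi_1,\dots,\chi_n\in\Lambda'$ along which $|\Gamma|\to\infty$,
the distribution of $\chi=(\chi_1,\dots,\chi_n):\Omega\to{\mathbb C}^n$ tends weakly to $\nu^n$, and the oscillation of $\chi$ on cells tends to $0$.

In the first case take $\Lambda'=(\Z/p\Z)^q$ with $q\to\infty$, and let $\chi_i$ be the first $n$ basis vectors. In the second case let
$\Lambda'$ be generated by an element $\lambda$ whose order is infinite or exceeds $q^{n+1}$. Take $\chi_i=q^{i-1}\lambda$, and $M=q^{n+1}$
if the order is infinite. For fixed integers $k_i$, not all zero, the character $\sum k_i\chi_i$ is non-trivial for large $q$ and so has
integral $0$. This gives the weak convergence. The oscillation on cells is $0$ or $O(q^{-2})$.

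\gap
{\bf b)} If $\zeta,\zeta'$ are random vectors, each with distribution $\nu^n$, then the matrix with entries $\E\,\zeta_j\overline{\zeta'_i}$ is a limit of $5$-corners.

Fix $\varepsilon\in(0,1)$. Divide the $n$-torus into finitely many sets $F_a$ of diameter at most $\varepsilon$ whose boundaries are $\nu^n$-null.
Let $\mu_{ab}$ be the probability that $\zeta\in F_a$ and $\zeta'\in F_b$. Label $\gamma\in\Gamma$ by $a$ if $\chi(\gamma)\in F_a$. By a), the
proportion of elements labelled by $a$ tends to $\nu^n(F_a)=\sum_b\mu_{ab}=\sum_b\mu_{ba}$. So, far enough along the sequence,
there is a partial injection of $\Gamma$ which, for all $a,b$, sends $\lfloor(1-\varepsilon)\mu_{ab}|\Gamma|\rfloor$ elements labelled by $a$
to elements labelled by $b$. Extend it to a permutation $\pi$. The extension involves a proportion $\varepsilon+o(1)$ of $\Gamma$.
Hence each entry of the matrix in Lemma 3.1 differs from $\E\,\zeta_j\overline{\zeta'_i}$ by $O(\varepsilon)+o(1)$. As $n$ is fixed,
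convergence of the entries implies convergence in norm.

\gap
{\bf c)} Let $F$ be the distribution function of a standard Gaussian variable $g$. Put $s(t)=e(\lfloor pF(t)\rfloor/p)$ and $\omega=e(1/2p)$
in the first case, and $s(t)=e(F(t))$ and $\omega=1$ in the second. Then $s(g)$ has distribution $\nu$, so $\E\,s(g)=0$. The function
$t\cdot{\rm Im}(\omega s(t))$ is non-positive, and negative on a set of positive measure. Hence $\E\,g\,s(g)\ne0$. Thus the numbers $b_k=|c_k|^2$ from
Lemma 1.2 satisfy $b_0=0$, $b_1>0$ and $\sum b_k=1$.

If $Y=(y_{ij})$ is real and $\|Y\|\le1$, then $\left(\begin{smallmatrix}1&Y\\ Y^T&1\end{smallmatrix}\right)$ is positive semidefinite.
So there are jointly Gaussian standard vectors $g,g'\in\R^n$ with $\E\,g_jg'_i=y_{ij}$. Apply b) to $\zeta_j=s(g_j)$, $\zeta'_i=s(g'_i)$.
By Lemma 1.2, the matrix $\sum_{k\ge1}b_kY^{\circ k}$ is a limit of $5$-corners, where $Y^{\circ k}$ is the entrywise power.

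Put $r=b_1/4$ and $\kappa=b_1^2/8$, and let $Z$ be a real matrix with $\|Z\|\le\kappa$. Consider the map
$$Y\mapsto b_1^{-1}\Bigl(Z-\sum_{k\ge2}b_kY^{\circ k}\Bigr)$$
on the ball of real matrices with $\|Y\|\le r$. By Remark 1 its Lipschitz constant is at most $b_1^{-1}\sum_{k\ge2}b_kkr^{k-1}\le2r/b_1=\frac12$.
It sends $0$ to a matrix of norm at most $r/2$. So it maps the ball into itself and has a fixed point $Y$, for which
$\sum_{k\ge1}b_kY^{\circ k}=Z$. $\square$

\gap
Now we get rid of both the approximation and the finite size.

\st{Proposition 2.} There is $c>0$ such that every operator on $\ell^2(\N)$ of norm at most $c$ is a $7$-corner.
The same $c$ serves for all $\Lambda$ containing an element of infinite order.

\gap
{\it Proof.} Let $Z$ be a bounded operator on $\ell^2(\N)$ and let $\varepsilon>0$. Divide $\N$ into consecutive finite intervals, with
projections $P_1,P_2,\dots$, and put $Q_r=1-P_1-\dots-P_{r+1}$. Since $P_r$ has finite rank, we can choose the interval number $r+1$ so long that
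$\|Q_rZP_r\|+\|P_rZQ_r\|\le2^{-r}\varepsilon$. Then $Z$ is within $\varepsilon$ of the sum of the three operators
$$\sum_rP_rZP_r,\qquad\sum_rP_{r+1}ZP_r,\qquad\sum_rP_rZP_{r+1}.$$
Separate the real and imaginary parts of their entries. We get six operators $Z_1,\dots,Z_6$ of norm at most $\|Z\|$ with
$\|Z-\sum Z_t\|\le\varepsilon$. Up to zero rows and columns and a factor $i$, each $Z_t$ is a direct sum of finite real matrices.
Suppose that $w_1,\dots,w_6>0$ and $\|Z\|\le\kappa\min w_t$. Apply Lemma 3.2 to all blocks of $Z_t/w_t$, with the same error bound for
each block, and use Remark 3. We conclude that
$$Z\mbox{ is a norm limit of sums }\ w_1B_1+\dots+w_6B_6\ \mbox{ with $5$-corners }B_t. \leqno (2)$$

There is a convolution $C$ on $\ell^2(\Lambda)$ such that $C\delta_0$ has infinite support. Otherwise $L^\infty(\widehat\Lambda)$, which is spanned
by functions of modulus one, would be a Banach space of countably infinite dimension. If $\Lambda$ contains $\Z$, take the kernel of $C$ from
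one fixed such convolution on $\Z$. Put $w_\lambda=|\langle C\delta_0,\delta_\lambda\rangle|^2$, so that $\sum w_\lambda=1$. Divide the support of $C\delta_0$
into six-element sets $\Sigma_1,\Sigma_2,\dots$, and let $t_r$ be the least weight on $\Sigma_r$. Then $t_r>0$ and $t_r\to0$. Put $c=\kappa t_1$.

Let $\|Z\|\le c$. Using (2) for $r=1,2,\dots$ in turn, choose $5$-corners $B_\lambda$, $\lambda\in\Sigma_r$, such that
$$\Bigl\|Z-\sum_{\lambda\in\Sigma_1\cup\dots\cup\Sigma_r}w_\lambda B_\lambda\Bigr\|\le\kappa\,t_{r+1}.$$
Then $Z=\sum w_\lambda B_\lambda$. By Remark 3, $B_\lambda$ is the submatrix on $\N$ of some $W_\lambda\in\PP_5(X)$, where $X=\N\sqcup\N'$.
Put $W_\lambda=1$ if $w_\lambda=0$. By Remark 2 the operator
$$(C^*\otimes1)\Bigl(\bigoplus_{\lambda\in\Lambda}W_\lambda\Bigr)(C\otimes1)$$
belongs to $\PP_7(\Lambda\times X)$. Its submatrix on $\{0\}\times\N$ is $\sum w_\lambda B_\lambda=Z$. $\square$

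\sect{4. Factorization of unitary operators}

We say that a unitary operator on $\ell^2(X)$ is {\it supported} in $Y\subseteq X$ if it fixes $\delta_x$ for all $x\notin Y$.

\st{Lemma 4.1.} There is $k_1$, depending only on $c$, such that $\PP_{k_1}(X)$ contains every unitary operator supported in a set with
infinite complement.

\gap
{\it Proof.} Enlarging the support, we may write the operator as $U\oplus1$ on $\ell^2(\N)\oplus\ell^2(\N')$. Fix $j\ge1$ such that
$\varphi=\pi/(4j+2)$ satisfies $\sin\varphi\le c$. By Proposition 2 and Remark 3, $\sin\varphi\cdot U$ is the submatrix on $\N$ of an operator
$W\in\PP_7(\N\sqcup\N')$. If $P$ is the projection onto $\ell^2(\N)$, then $\pm(2P-1)$ are elementary. By Lemma 1.4 there is an operator in
$\PP_l$, $l=16j+7$, which coincides with $U$ on $\ell^2(\N)$. Being unitary, it has the form $U\oplus U'$.

Add a third copy of $\N$, and let $\sigma$ exchange the first copy with the third. Then
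$$(U\oplus U'\oplus1)\,\sigma\,(U\oplus U'\oplus1)^{-1}\sigma=U\oplus1\oplus U^{-1}\in\PP_{2l}.$$
Taking countably many copies of this operator and renumbering the summands, we see that $\PP_{2l}$ contains both
$$(U\oplus U^{-1}\oplus U\oplus U^{-1}\oplus\cdots)\oplus1\qquad\mbox{and}\qquad(1\oplus U\oplus U^{-1}\oplus U\oplus\cdots)\oplus1 .$$
Their product is $U$ on the first summand and the identity on all the others. So $k_1=4l$ will do. $\square$

\gap
{\it Proof} of Theorem $2'$. By the spectral theorem, a unitary operator on $\ell^2(X)$ has a reducing subspace of infinite dimension and
infinite codimension. So it is a product of two unitary operators, each of which is the identity on a closed subspace of infinite dimension.
It suffices to show that such an operator $V$, equal to the identity on $H_0$, belongs to $\PP_{7k_1}$.

Divide $X$ into two infinite sets $X_1,X_2$. Choose inductively unit vectors $\xi_r=a_r+b_r\in H_0$, with $a_r\in\ell^2(X_1)$ and $b_r\in\ell^2(X_2)$,
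such that $\xi_r$ is orthogonal to all earlier $a_q$ and $b_q$. Then the $a_r$ are pairwise orthogonal, and so are the $b_r$. Pass to a subsequence in
which the $a_r$ are all zero or all non-zero, and likewise the $b_r$. Then discard every second term. Now the closed spans of the $a_r$ and of the
$b_r$ have infinite codimension in $\ell^2(X_1)$ and $\ell^2(X_2)$.

Take infinite sets $Y_i\subset X_i$ with $X_i\setminus Y_i$ infinite. There are unitary operators $T_1,T_2$, supported in $X_1,X_2$, which carry
these spans into $\ell^2(Y_1)$ and $\ell^2(Y_2)$. The vectors $T_1T_2\xi_r$ form an orthonormal sequence in $\ell^2(Y_1\cup Y_2)$. So some unitary operator
$T_3$, supported in $Y_1\cup Y_2$, maps the closed span of every second one of them onto $\ell^2(Y_1)$. By Lemma 4.1,
$T=T_3T_1T_2\in\PP_{3k_1}$. Since $TH_0\supseteq\ell^2(Y_1)$, the operator $TVT^{-1}$ is supported in $X\setminus Y_1$, and hence belongs to
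$\PP_{k_1}$. Thus $V\in\PP_{7k_1}$, and the theorem holds with $k=14k_1$. $\square$

\gap
{\it Proof} of Theorem 1. More generally, let $A$ be neither compact nor discrete. Take $\Lambda=\Lambda_1$ and $X=\Lambda_1\times\Lambda_2$ as in
Section 2. Every elementary operator on $\ell^2(X)$ is conjugate by a permutation to a row convolution. By Theorem $2'$ and Proposition 1,
$$U(L^2(A))=\PP_k(X)\subseteq(\M\C)^{(3k+1)N_1}.$$
For $A=\R^d$ neither $k$ nor $N_1$ depends on $d$. $\square$

\gap
Corollaries 1 and 2 follow at once; on $\R$ the Fourier transform conjugates $\C$ to $\M$.

\gap
{\it Proof} of Corollary 3. The kernel of $e^{i\tau\Delta}$ is $(4\pi i\tau)^{-d/2}e^{i|x-y|^2/4\tau}$. Expanding the square, we see that the operator
${\cal F}$ with kernel $(4\pi\tau)^{-d/2}e^{-ix\cdot y/2\tau}$ belongs to $\M e^{i\tau\Delta}\M$. It is a rescaled Fourier transform, so
${\cal F}^4=1$ and $\C={\cal F}^3\M{\cal F}$. Substitute this in Theorem 1. $\square$

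\gap
{\it Proof} of Theorem 2. The implication (a)$\Rightarrow$(b) was obtained in the proof of Theorem 1. The implications (b)$\Rightarrow$(c)$\Rightarrow$(d) are
clear. It remains to construct the example promised in the introduction, which shows that (d) fails for infinite compact or discrete $A$.
The Fourier transform interchanges these two cases, so let $A$ be discrete.

Being abelian and countable, $A$ has non-empty finite subsets $F_r$ such that $|F_r\triangle(F_r+a)|=o(|F_r|)$ for each $a\in A$. As $A$ is infinite, we can
translate the sets $F_r$, and choose further translates $F'_r$ of them, so that all these sets are pairwise disjoint. Let $P_r$ be the projection onto
$\ell^2(F_r)$, and let $\|\cdot\|_2$ be the Hilbert--Schmidt norm. Denote by ${\cal B}$ the set of bounded operators $T$ such that
$$\|TP_r-P_rT\|_2^2=o(|F_r|).$$
This is a $*$-algebra. It is closed in norm, because $\|TP_r-P_rT\|_2\le2\|T\|\,|F_r|^{1/2}$ for every $T$. It contains $\M$, which commutes with $P_r$.
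For $T\in\C$, with kernel $f=T\delta_0\in\ell^2(A)$, we have
$$\|TP_r-P_rT\|_2^2=\sum_{a\in A}|f(a)|^2\,|F_r\triangle(F_r+a)|=o(|F_r|)$$
by dominated convergence. So ${\cal B}$ contains the $C^*$-algebra generated by $\M$ and $\C$. On the other hand, a permutation $\sigma$ of $A$ which
exchanges $F_r$ and $F'_r$ for every $r$ satisfies $\|\sigma P_r-P_r\sigma\|_2^2=2|F_r|$. Hence $\sigma\notin{\cal B}$. $\square$

\end{document}
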